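# Tight Bounds on the Complexity of Mechanism Design

Claude

*Autonomous unpublished manuscript*

## Abstract

In automated mechanism design, a truthful mechanism is computed for a given set of agents, outcomes and priors. Conitzer and Sandholm proved that, without side payments, maximizing social welfare over deterministic mechanisms is NP-complete for two agents. We determine how well this problem can be approximated. With $N$ agents and nonnegative utilities, a dictatorship obtains a $1/N$ fraction of the optimum. We show that for every $N\ge2$, guaranteeing any larger constant fraction is NP-hard, both in dominant strategies and in Bayes-Nash equilibrium. We then let $N$ be part of the input. Deterministic dominant-strategy design becomes NEXP-complete, and NEXP-hard to approximate within $N^{1-\alpha}$ for every $\alpha>0$; this exponent is optimal. Randomization, which makes the problem tractable for fixed $N$, now leaves it EXP-complete.

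## 1 Introduction

A coordinator who chooses an outcome for a group usually has to ask the members what they want, and they will answer strategically. When side payments are unavailable, the Gibbard-Satterthwaite theorem [7, 15] offers little hope of a general solution. With unrestricted preferences and at least three possible outcomes, every deterministic rule under which truthtelling is a dominant strategy is a dictatorship.

Conitzer and Sandholm [3] proposed to avoid this obstacle by computing a mechanism for the particular preferences and priors that the coordinator faces. They showed that the resulting welfare maximization problem is NP-complete for deterministic mechanisms with two agents. For randomized mechanisms with a constant number of agents, they solved it by linear programming.

Two questions remain. First, hardness of exact optimization does not exclude an efficient algorithm that finds nearly optimal mechanisms. Second, a setting with many agents has a short description although its mechanisms are exponentially large, and the results above do not determine the complexity of that case.

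We answer the first question completely. It is NP-hard to distinguish settings in which a dictatorship is almost optimal from settings in which a deterministic truthful mechanism is almost $N$ times better. No larger gap is possible. Thus dictatorship reappears for computational reasons: in the worst case, efficient design of deterministic mechanisms cannot improve on it unless P = NP.

We answer the second question for dominant strategies. The deterministic problem is NEXP-complete and the randomized problem is EXP-complete. Neither can be solved in polynomial time, and this conclusion needs no complexity assumption.

Section 2 gives the definitions and two easy upper bounds. Section 3 treats deterministic mechanisms and Section 4 randomized ones. Section 5 shows that randomization can improve welfare by a factor approaching $N$. Sections 6 and 7 discuss earlier work and open questions.

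## 2 The setting

We use the model of [3].

**Definition 1** *A setting consists of a finite outcome set $O$ and $N$ agents. Agent $i$ has a finite type set $\Theta^i$, a prior on $\Theta^i$, and a utility function $u_i:\Theta^i\times O\to\mathbb Q_{\ge0}$. Types are independent. All these data are listed explicitly.*

**Definition 2** *A deterministic mechanism $f$ maps each vector of reported types to an outcome. A randomized mechanism maps it to a distribution over outcomes. A mechanism is truthful in dominant strategies (DS) if no type can raise its expected utility by misreporting, whatever the others report. It is truthful in Bayes-Nash equilibrium (BN) if this holds in expectation over the others' truthful reports. Its welfare is $E\sum_i u_i(\theta^i,f(\theta))$.*

**Definition 3 (DETERMINISTIC- and RANDOMIZED-MECHANISM-DESIGN)** *Given a setting, a solution concept and a number $G$, decide whether some truthful deterministic (respectively, randomized) mechanism has welfare at least $G$.*

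Let $\mathrm{OPT}_{DS}$ and $\mathrm{OPT}_{BN}$ denote the optimal welfare of deterministic truthful mechanisms. The following observation is standard.

**Proposition 1** *One can find in polynomial time a dictatorship whose welfare is at least $1/N$ times that of any mechanism.*

**Proof:** Let $m_i=E\max_o u_i(\theta^i,o)$. No mechanism has welfare above $\sum_i m_i$. Always choosing a favorite outcome of an agent with the largest $m_i$ is DS truthful, and it gives welfare at least $\max_i m_i$. ∎

**Proposition 2** *For $1\le\kappa\le N$, some deterministic DS mechanism that reads only $\kappa$ agents' reports has welfare at least $(\kappa/N)\,\mathrm{OPT}_{DS}$.*

**Proof:** In an optimal mechanism, take the $\kappa$ agents with the largest expected utilities. By independence and averaging, the other reports can be fixed so that these agents' total expected utility does not decrease. Fixing reports preserves DS truthfulness, and the other agents' utilities are nonnegative. ∎

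## 3 Deterministic mechanisms

We begin with dominant strategies. One reduction will serve for both bounded and unbounded $N$.

**Definition 4 (TWO-PROVER-GAME)** *We are given a Boolean circuit $\Pi(q_1,q_2,a_1,a_2)$, where $q_1,q_2\in\{0,1\}^n$ and $a_1,a_2\in\{0,1\}^m$. It is winnable if there are functions $g_1,g_2$ with $\Pi(q_1,q_2,g_1(q_1),g_2(q_2))=1$ for all $q_1,q_2$.*

For $n=0$, deciding winnability is circuit satisfiability, which is NP-complete. In general it is NEXP-hard, because 3-colorability of a graph whose adjacency relation is given by a circuit is NEXP-complete [14]. To see the reduction, let the $q$'s be vertices. Let $\Pi$ check that the $a$'s are colors, equal for equal vertices and different for adjacent ones.

**Lemma 1** *Given $\Pi$, $N\ge2$ and $K\ge1$, one can construct an $N$-agent setting in time polynomial in $|\Pi|$, $N$ and $K$ such that:*

- *if $\Pi$ is winnable, then $\mathrm{OPT}_{DS}\ge N-1/K$;*
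- *otherwise, $\mathrm{OPT}_{DS}\le 2n+1+3/K$.*

**Proof:** Almost all welfare will come from rare types with high stakes. Serving an agent's rare types gives that agent a veto. Once enough agents have vetoes, the incentive constraints force the mechanism to win the game.

*Formulas.* For $0\le h<i<N$, construct a CNF formula $\Gamma_{h,i}$ by the usual gate-by-gate encoding. Its variables are a *record* $\xi_k\in\{0,1\}^n$ for each agent $k<i$, the answers $a_1,a_2$, and auxiliary variables. An assignment to the records and answers extends to a satisfying assignment exactly when

$$\Pi\Big(\bigoplus_{k\le h}\xi_k,\ \bigoplus_{h<k<i}\xi_k,\ a_1,\ a_2\Big)=1. \tag{1}$$

The variables *frozen for* agent $k<i$ are those of the other agents' records, together with those of $a_2$ if $k\le h$, and those of $a_1$ if $k>h$. Let $D\subseteq\{0,1\}^n$ consist of the zero vector and the unit vectors.

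*Outcomes.* Every outcome has a *level*. Put $L=NK$, and let agent $j$ *own* the levels $(j-1)K+1,\dots,jK$. There is one outcome $z$ of level $L+1$. Each level $\lambda\le L$ contains outcomes $w_\lambda$ and $w'_\lambda$.

A *test* is a triple $(\lambda,h,i)$ with $0\le h<i<j$, where $j$ owns $\lambda$. We call $i$ its *checker*. Each test has its own further outcomes of level $\lambda$: an outcome $y$, and outcomes $A_\ell$ and $B_\ell$ for each literal $\ell$ over the variables of $\Gamma_{h,i}$. We omit the test from the notation and write $\mathcal A$ for its set of outcomes $A_\ell$.

*Types.* Each type assigns a *score* to each outcome. Every agent $k$ has a *common* type $c_k$, which scores each outcome by its level. Every other type is attached to one level $\lambda$, and agrees with the common type outside that level.

The owner of $\lambda$ has the following *proposing* types attached to $\lambda$. Each gives score $L+2$, plus any bonus shown, to the outcomes in a set $H$. It scores all other outcomes by level. There is one *rare* type $r_\lambda$. The other types exist separately for each test of level $\lambda$.

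| Type | $H$ | Bonuses |
|---|---|---|
| $r_\lambda$ | $\{w_\lambda,w'_\lambda\}$ | |
| $s_*$ | $\{w_\lambda,y\}\cup\mathcal A$ | |
| $s_C$, for each clause $C$ | $\{w_\lambda\}\cup\mathcal A\cup\{B_\ell:\ell\in C\}$ | |
| $s'_\ell$, for each literal $\ell$ | $\{w_\lambda,y,B_\ell\}\cup\mathcal A$ | $2/3$ on $A_{\neg\ell}$, $1/3$ on $B_\ell$ |

Each test $(\lambda,h,i)$ also has *responding* types attached to $\lambda$. These give score $0$ to the outcomes they *reject*. They score all other outcomes by level, plus any bonus shown.

| Agent | Type | Rejects | Bonuses |
|---|---|---|---|
| $i$ | $t_*$ | $w_\lambda$ and all of $\mathcal A$ | |
| $i$ | $t_x$, for each variable $x$ | $w_\lambda$, $y$, and $\mathcal A\setminus\{A_x,A_{\neg x}\}$ | |
| $i$ | $t'_\ell$, for each literal $\ell$ | nothing | $2/3$ on $B_\ell$, $1/3$ on $A_{\neg\ell}$ |
| $k<i$ | $d_v$, for each $v\in D$ | each $A_\ell$ with $\ell$ a literal of $\xi_k$ that is false when $\xi_k=v$ | $1/3$ on $A_x$ for each variable $x$ frozen for $k$ |

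Let $\delta=1/(2N^2K)$. An agent's common type has probability $1-2\delta$. Each of its $K$ rare types has probability $\delta/K$, and its remaining types share probability $\delta$ equally. Utility is score divided by $NK(L+3)$, except that $r_\lambda$ has utility $1/\delta$ for $w_\lambda$. Thus all other utilities are at most $1/(NK)$. The probability that any agent is not common is also at most $1/(NK)$.

**First suppose that $g_1,g_2$ win the game.** If nobody reports a proposing type, the mechanism chooses $z$. Otherwise, let $s$ be the report of the lowest-numbered proposing agent, and let $\lambda$ be its level.

If $s=r_\lambda$, choose $w'_\lambda$ when someone reports a responding type attached to $\lambda$, and $w_\lambda$ otherwise.

If $s$ belongs to a test $(\lambda,h,i)$, consider only the responding reports belonging to that test. Set $\xi_k=v$ if agent $k<i$ reports $d_v$, and $\xi_k=0$ otherwise. Compute the answers in (1) using $g_1,g_2$, and extend in a fixed way to a satisfying assignment $\varphi$. Then choose as follows.

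- If the checker reports $t_x$, choose $A_\ell$ for the true literal $\ell\in\{x,\neg x\}$.
- If the checker reports $t'_\ell$ and $\ell$ is false, choose $A_{\neg\ell}$.
- Otherwise the checker *passes*. If $s=s_C$, choose $B_\ell$ for the first true literal $\ell$ of $C$. If $s=s'_\ell$ and $\ell$ is true, choose $B_\ell$. In the remaining cases choose $y$.

An outcome $A_\ell$ or $B_\ell$ is chosen only when $\ell$ is true. For a given test, $\varphi$ depends only on agents before the checker.

We verify truthfulness. An agent preceded by a proposer has no influence, so consider an agent that is not.

If its type is proposing, truthtelling gives an outcome in $H$. Only $r_\lambda$ and $s'_\ell$ have strict preferences within $H$. Type $r_\lambda$ cannot obtain $w_\lambda$ by any other report. For $s'_\ell$, if the checker does not pass, all reports in this test give the same outcome, and other reports give no bonus. If the checker passes, $A_{\neg\ell}$ is unobtainable, and truthtelling gives $B_\ell$ whenever it is obtainable.

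If its type is common or responding, all its nonproposing reports lead to the same level, which exceeds every level it owns. The rules above never choose an outcome rejected by a reported type. Hence the agent loses by proposing, and it could gain only through a bonus in the test being run. There are two cases.

- For $t'_\ell$ with $\ell$ false, truthtelling gives $A_{\neg\ell}$, and $B_\ell$ is unobtainable. With $\ell$ true, $A_{\neg\ell}$ is unobtainable, and the type passes, which is the only way to obtain $B_\ell$.
- For $d_v$, whether $A_x$ is chosen depends only on the checker's report and $\varphi(x)$. The agent affects neither when $x$ is frozen for it.

So the mechanism is DS truthful. Each $r_\lambda$ receives $w_\lambda$ whenever the others are common, so welfare is at least $N-1/K$.

**Now suppose that a deterministic DS mechanism $f$ has welfare above $2n+1+3/K$.** Call $\lambda$ *served* if $f$ chooses $w_\lambda$ when its owner reports $r_\lambda$ and everyone else is common. If $\Lambda$ is the set of served levels, welfare is at most $|\Lambda|/K+2/K$. Hence $|\Lambda|>(2n+1)K+1$.

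Let $c$ be the all-common profile. Common types can report rare types, so the level of $f(c)$ is at least every served level. Therefore more than $(2n+1)K$ served levels lie strictly below it, and they have at least $2n+2$ owners. In increasing order, pick from these owners a set $T_1$ of $n$ agents, a set $T_2$ of $n$ agents, an agent $i$, and an agent $j$. Let $\lambda$ be such a level owned by $j$. Put $T=T_1\cup T_2$ and $h=\max T_1$, with $h=0$ if $n=0$. We work in the test $(\lambda,h,i)$.

A *context* $\sigma$ gives each agent in $T\cup\{i\}$ its common type or a responding type of this test. It gives the common type to all remaining agents except $j$.

*Claim. For every context $\sigma$ and every proposing type $s$ of the test, $f(\sigma,s)$ lies in $H(s)$ and is rejected by no type in $\sigma$.*

Types in a context score outcomes above level $\lambda$ by their level, and score all other outcomes below $\lambda+1$. Fix $j$'s report and consider two contexts that differ in one agent. If one yields a level above $\lambda$, then so does the other, since otherwise that agent would misreport. So for each report of $j$, either all contexts yield a level above $\lambda$ or none does.

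For the report $c_j$, all do, because $f(c)$ does. For the report $s$, the all-common context yields an outcome in $H(s)$, because $s$ could obtain $w_\lambda$ by reporting $r_\lambda$. So $f(\sigma,s)$ has level at most $\lambda$ for every $\sigma$. If it were outside $H(s)$, type $s$ would prefer to report $c_j$. This proves the first assertion.

For the second, let $k\in T\cup\{i\}$ own the served level $\mu<\lambda$. Start with $k$ reporting $r_\mu$ and everyone else common, so that the outcome has level $\mu$. Change the other reports one at a time to those in $(\sigma,s)$. A change cannot raise the level, by the common type's incentive constraint. It cannot lower the level, because the new type scores all outcomes below level $\lambda$ by their level. So at $(\sigma,s)$, agent $k$ can obtain the positive score $\mu$ by reporting $r_\mu$. Its truthful outcome is therefore not rejected. This proves the claim.

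Identify $\theta\in D^T$ with the reports $d_{\theta_k}$ for $k\in T$. Write $f(\theta,t,s)$ for the outcome when $i$ reports $t$, $j$ reports $s$, and the remaining agents are common. By the claim, $f(\theta,t_x,s_*)\in\{A_x,A_{\neg x}\}$. Let $\varphi_\theta(x)$ be true exactly when this outcome is $A_x$.

We show that $\varphi_\theta$ satisfies each clause $C$. By the claim, $f(\theta,t_*,s_C)=B_\ell$ for some $\ell\in C$. Suppose $\ell$ is false, so that $f(\theta,t_x,s_*)=A_{\neg\ell}$ for the variable $x$ of $\ell$.

- Against $s_*$, type $t'_\ell$ can obtain $A_{\neg\ell}$. The only other outcome of level $\lambda$ that it likes as much is $B_\ell\notin H(s_*)$. So $f(\theta,t'_\ell,s_*)=A_{\neg\ell}$.
- Against $t_*$, type $s'_\ell$ can obtain $B_\ell$. The only other outcome that it likes as much is $A_{\neg\ell}$, which $t_*$ rejects. So $f(\theta,t_*,s'_\ell)=B_\ell$.

Now consider $(\theta,t'_\ell,s'_\ell)$. Agent $j$ can obtain its unique favorite $A_{\neg\ell}$ by reporting $s_*$, so that must be the outcome. But then agent $i$ gains by reporting $t_*$ and obtaining $B_\ell$. This contradiction shows that $\varphi_\theta$ satisfies $\Gamma_{h,i}$.

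For $k\in T$, the rejections of $d_{\theta_k}$ force $\xi_k=\theta_k$ in $\varphi_\theta$. If $x$ is frozen for $k$, all of $k$'s types $d_v$ strictly prefer $A_x$ to $A_{\neg x}$, so $\varphi_\theta(x)$ cannot depend on $\theta_k$. Consequently the records of agents outside $T$ are constant, $a_1$ depends only on $\theta_{T_1}$, and $a_2$ depends only on $\theta_{T_2}$.

For $b=1,2$, the $b$th argument in (1) is thus a constant vector plus $\bigoplus_{k\in T_b}\theta_k$. Since $|T_b|=n$, it takes every value $q\in\{0,1\}^n$. Choose a $\theta_{T_b}$ producing $q$, and let $g_b(q)$ be the corresponding $a_b$. By (1), these functions win the game. ∎

**Theorem 1** *For every $N\ge2$ and $0<\varepsilon<1/2$, it is NP-hard to distinguish $N$-agent settings with $\mathrm{OPT}_{DS}\ge N-\varepsilon$ from those with $\mathrm{OPT}_{DS}\le1+\varepsilon$. The reduction is also polynomial in $N$ and $1/\varepsilon$.*

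**Proof:** Apply Lemma 1 with $n=0$ and $K=\lceil3/\varepsilon\rceil$. ∎

This argument uses incentive constraints at very unlikely profiles, which Bayes-Nash implementation does not impose. For that concept we reduce from the NP-complete PARTITION problem [6].

**Definition 5 (PARTITION)** *Given positive integers $a_1,\dots,a_m$ with sum $W$, decide whether some subset of them has sum $W/2$.*

**Theorem 2** *For every $N\ge2$ and $0<\varepsilon<1/2$, it is NP-hard to distinguish $N$-agent settings with $\mathrm{OPT}_{BN}\ge N-\varepsilon$ from those with $\mathrm{OPT}_{BN}\le1+\varepsilon$. The reduction is also polynomial in $N$ and $\log(1/\varepsilon)$.*

**Proof:** We may assume that $1/\varepsilon$ is an integer. Set

$$\gamma=\frac1{2W},\qquad M=8W^2,\qquad Q=2WM^{N-1},\qquad \delta=\frac{\varepsilon}{10N^2W^2Q},\qquad \eta=\frac{\varepsilon}{4N}.$$

Let $v_{ik}=M^{-((k-i)\bmod N)}$. The outcomes are $z$, an outcome $w_k$ for each agent $k$, and an outcome $x_{ik}$ for each ordered pair $i\ne k$. Define

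$$V_i(z)=1,\qquad V_i(w_k)=v_{ik},\qquad V_i(x_{ik})=(2-\gamma)v_{ik},\qquad V_i(x_{ki})=0,$$

and let $V_i(x_{kl})=1/2$ when $i\notin\{k,l\}$. All these values are multiples of $1/Q$ in $[0,1]$, and $V_i$ equals $1$ only at $z$ and $w_i$.

For $i\ne k$, put $\rho_{ik}=V_i/v_{ik}$. We need two facts.

**(a)** We have $\rho_{ik}(w_k)=1$ and $\rho_{ik}(x_{ik})=2-\gamma$. At every other outcome, $\rho_{ik}\le2/M$ or $\rho_{ik}\ge M/2$. This holds because $v_{i1},\dots,v_{iN}$ are distinct powers of $M$ and $v_{ik}\le1/M$.

**(b)** At every outcome, $\max(\rho_{ik},\rho_{ki})\ge2-\gamma$. This is immediate for $z$, $x_{ik}$ and $x_{ki}$. At any other $x$-outcome, $V_i$ or $V_k$ is $1/2$. For $w_l$, either $l$ lies in the cyclic interval $[i,k)$ and $\rho_{ik}\ge M$, or it lies in $[k,i)$ and $\rho_{ki}\ge M$.

Agent $i$ has the following types, with probabilities proportional to their weights. Brackets denote indicators.

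| Type | Weight | Utility for $o$ |
|---|---|---|
| common $c_i$ | $1$ | $\eta V_i(o)$ |
| middle $t_{is}$, $1\le s\le m$ | $a_s\delta^{N+i}$ | $\eta\,(V_i(o)+\delta^N[o=w_i])$ |
| rare $r_i$ | $\delta^{2N+1}$ | $[o=w_i]/\Pr(r_i)$ |

The noncommon types of all agents have total weight at most $\omega=2NW\delta^{N+1}$, and $N\omega\le\varepsilon/2$. Common and middle types together contribute at most $2N\eta=\varepsilon/2$ to welfare.

*The incentive constraints are lexicographic.* In the arguments of $f$, let omitted agents be common. For a report $t$ of agent $i$, put

$$J_{ik}(t)=\sum_s a_sV_i(f(t,t_{ks})).$$

Up to a positive factor independent of $t$, a middle type's expected utility from reporting $t$ is

$$V_i(f(t))+\delta^N[f(t)=w_i]+\sum_{k\ne i}\delta^{N+k}J_{ik}(t)+R,\qquad 0\le R\le5NW\delta^{2N+1}. \tag{2}$$

To bound $R$, note that profiles with at least two noncommon opponents have total weight at most $\omega^2\le\delta^{2N+1}$. Profiles whose only noncommon opponent is rare have weight $(N-1)\delta^{2N+1}$. The remaining indicator terms contribute at most $2\omega\delta^N$. The same expression without the indicator applies to $c_i$.

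The displayed coefficients in (2) are multiples of $1/Q$. If two reports first differ at $\delta^e$, that term differs by at least $\delta^e/Q$. All later terms together differ by at most $7NW\delta^{e+1}<\delta^e/Q$. So a common or middle type strictly prefers a report with a lexicographically larger coefficient sequence.

**First suppose that there is a partition.** Define the mechanism as follows.

- If $i$ is the only noncommon agent, choose $w_i$.
- If the only noncommon reports are $t_{is}$ and $t_{ks'}$ with $i<k$, choose $x_{ik}$ when $s,s'$ are on the same side of the partition, and $x_{ki}$ otherwise.
- If the only noncommon reports are a middle type of $i$ and the rare type of $k$, choose $x_{ik}$.
- In all other cases choose $z$.

Every report $t$ of agent $i$ has $V_i(f(t))=1$. For each $k\neq i$,

$$J_{ik}(c_i)=Wv_{ik},\qquad J_{ik}(t_{is})=(1-\gamma/2)Wv_{ik},\qquad J_{ik}(r_i)=0.$$

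Hence $c_i$ strictly prefers the truth. A middle type prefers the truth to $c_i$ because of the indicator, and to $r_i$ because of the $J$'s. All middle reports give the same distribution over outcomes, since the two sides have equal weight. Finally, $r_i$ receives $w_i$ whenever any report could obtain it. So the mechanism is BN truthful, and its welfare is at least $N(1-\omega)\ge N-\varepsilon$.

**Now suppose that there is no partition**, and let $f$ be deterministic and BN truthful. Call $i$ *served* if $f(r_i)=w_i$. Welfare is at most the number of served agents plus $\varepsilon$. Assume for a contradiction that two agents are served.

For a served agent $i$, the constraint of $c_i$ forces $V_i=1$ at the all-common outcome. As this holds for two agents, that outcome is $z$. Call $l$ *active* if $f(t)=w_l$ for some report $t$ of $l$. By (2), $f(t_{ls})=w_l$ for all $s$ when $l$ is active, and $f(t_{ls})=z$ for all $s$ when it is not. Served agents are active.

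We first show that

$$f(t_{ls},t_{bs'})=w_b\quad\text{whenever $l$ is inactive and $b$ is active.} \tag{3}$$

The types $c_l$ and $t_{ls}$ rank their two reports by the same lexicographic comparison, so the two coefficient sequences are equal. In particular $J_{lb}(t_{ls})=Wv_{lb}$, that is,

$$\sum_{s'}a_{s'}\,\rho_{lb}(f(t_{ls},t_{bs'}))=W.$$

No ratio in this sum can reach $M/2>W$. Let $W_1$ and $W_2$ be the sums of the $a_{s'}$ for which the outcome is $w_b$ and $x_{lb}$, respectively. By (a),

$$W_1+(2-\gamma)W_2+\zeta=W,\qquad 0\le\zeta\le2W/M<\gamma.$$

Thus $\gamma W_2-\zeta$ is an integer in $(-\gamma,1/2]$, so it is zero. Since $\zeta<\gamma$, we get $W_2=\zeta=0$ and $W_1=W$. This proves (3).

Let $i<k$ be the two lowest-numbered active agents, and compare the reports $c_i$ and $t_{is}$ for the type $c_i$. Their first coefficients both equal $1$. By (3), their coefficients $J_{il}$ both equal $W$ for every inactive $l$. Truthfulness therefore requires $J_{ik}(t_{is})\le Wv_{ik}$. In the same way, $J_{ki}(t_{ks'})\le Wv_{ki}$.

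Consider the matrix of outcomes $f(t_{is},t_{ks'})$, with weight $a_sa_{s'}$ on cell $(s,s')$. In a fixed row, let $B$ be the sum of $a_{s'}$ over the cells with $\rho_{ik}\ge2-\gamma$. Then $(2-\gamma)B\le W$, so $2B\le W+1/2$, and hence $2B\le W$. There is no partition, so $B<W/2$.

The cells with $\rho_{ik}\ge2-\gamma$ thus have total weight below $W^2/2$. By the same argument for columns, so do the cells with $\rho_{ki}\ge2-\gamma$. But by (b) these two sets cover the matrix, whose weight is $W^2$. This is a contradiction. ∎

Theorems 1 and 2 show that the ratio $1/N$ in Proposition 1 is optimal for every fixed $N\geq2$ and both solution concepts, unless P = NP. If negative utilities are allowed, subtracting $3/2$ from one agent's utilities shows that even the sign of the optimum is NP-hard to determine.

We now let the number of agents grow.

**Theorem 3** *With $N$ part of the input, DETERMINISTIC-MECHANISM-DESIGN with dominant strategies is NEXP-complete. For every fixed $0<\alpha<1$, it is NEXP-hard to distinguish $\mathrm{OPT}_{DS}\ge N/2$ from $\mathrm{OPT}_{DS}<N^\alpha/2$. In particular, no polynomial-time algorithm approximates $\mathrm{OPT}_{DS}$ within a factor $N^{1-\alpha}$.*

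**Proof:** For membership, guess the table of the mechanism and check it in exponential time. For hardness, apply Lemma 1 with $K=6$ and $N=(4n+4)^{\lceil1/\alpha\rceil}$. The two bounds become $N-1/6\ge N/2$ and $2n+3/2<N^\alpha/2$. The last statement follows because $\mathrm P\ne\mathrm{NEXP}$. ∎

The NEXP-hardness cannot be extended to a factor $N^{1-o(1)}$. By Proposition 2, a table for $\kappa$ agents is a certificate for a gap of $N/\kappa$. For $\kappa=N^{o(1)}$ and input size $S$, it can be guessed and checked in time $2^{S^{o(1)}}$. NEXP-hardness of that gap under polynomial-time many-one reductions would contradict the nondeterministic time hierarchy theorem.

Nor does Theorem 3 extend to Bayes-Nash implementation, unless PSPACE = NEXP. For that concept, one can visit the profiles in order, guess each outcome, and keep only the polynomially many running sums needed for welfare and the incentive constraints. So the problem lies in NPSPACE = PSPACE.

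## 4 Randomized mechanisms

The linear program of [3] finds an optimal randomized mechanism, but its size is exponential in $N$. We show that for dominant strategies the problem itself is complete for exponential time. We reduce from the succinct circuit value problem, which is EXP-complete [13, Chapter 20], written with NAND gates in topological order.

**Definition 6 (SUCCINCT-CIRCUIT-VALUE)** *We are given a circuit that assigns to each $q\in\{1,\dots,2^n-1\}$ two predecessors in $\{0,\dots,q-1\}$. Let $\mathrm{val}(0)=0$, and let $\mathrm{val}(q)$ be the NAND of the values of its predecessors. Decide whether $\mathrm{val}(2^n-1)=1$.*

**Theorem 4** *With $N$ part of the input, RANDOMIZED-MECHANISM-DESIGN with dominant strategies is EXP-complete, even with uniform priors and at most two types per agent.*

**Proof:** Membership follows by solving the linear program.

For hardness, call $a\in\{0,1\}^3$ *legal* for $(q_1,q_2,q_3)$ if the following hold:

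- $a_j=0$ when $q_j=0$, and $a_j=1$ when $q_j=2^n-1$;
- $a_j=a_k$ when $q_j=q_k$;
- $a_3=\mathrm{NAND}(a_1,a_2)$ when $q_1,q_2$ are the predecessors of $q_3$.

Encode a circuit for legality as a CNF formula $\Psi$ on the bits of $q_1,q_2,q_3$ and auxiliary variables. Each triple has exactly one satisfying extension. In that extension, a designated variable $b_a$ is true exactly when $a$ is legal.

An outcome is a pair consisting of $a\in\{0,1\}^3$ and a *label*. The label is a number $j\in\{1,2,3\}$, a clause of $\Psi$, or the unit clause $\neg b_a$. There are three kinds of agents.

- Each variable of $\Psi$ has a *bit agent*, whose type is a value for that variable. At $(a,C)$, its utility is $-1$ if that value satisfies the clause $C$, and $0$ otherwise. At $(a,j)$, its utility is $0$ if its variable is a bit of $q_j$, and $a_j$ otherwise.
- There are six *switches* $(j,\sigma)$, with $\sigma=\pm1$ and types *on* and *off*. Such a switch has utility $\sigma a_j$, reduced by $2$ if it is on and the label is $j$.
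- One agent has a single type. Its utility is $0$ at $(a,C)$. At $(a,j)$ it is $3$ minus the bit agents' total utility, which there does not depend on their types.

Adding constants to the utilities and the goal makes all utilities nonnegative, so we ignore signs.

Let $e_j$ be the number of the two switches $(j,\pm1)$ that are on. The sum of utilities at $(a,j)$ is $3-2e_j$. At $(a,C)$ it is at most $0$, with equality exactly when $C$ is false. So it never exceeds

$$F=\max\{0,\ 3-2e_1,\ 3-2e_2,\ 3-2e_3\}.$$

Set $G=E[F]$. A mechanism attains $G$ exactly when, at every profile, it uses only outcomes whose sum of utilities is $F$.

**First suppose that $\mathrm{val}(2^n-1)=1$.** Read $q_1,q_2,q_3$ from the reports and choose $a_j=\mathrm{val}(q_j)$. This $a$ is legal. If some switch is off, use the first label $j$ that minimizes $e_j$. Otherwise use a false clause of $\Psi$. If there is none, use $\neg b_a$, which is then false. This mechanism attains $G$.

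A switch $(j,\sigma)$ cannot affect $a$. When off, it is indifferent to the label. When on, it cannot avoid label $j$ by reporting off. If all switches are on, a truthful bit agent gets $0$, the most it can obtain. Otherwise it cannot affect the label $j$, and it can affect $a_j$ only if it is indifferent to $a_j$. So the mechanism is DS truthful.

**Now suppose that a randomized DS mechanism attains $G$.** Fix the bit reports and $j$, and keep the four switches with first coordinate other than $j$ on. In each of the three profiles where at least one switch $(j,\pm1)$ is off, the label must be $j$.

Between the profile with both off and a profile with one off, the two types of the changing switch have the same preferences. Their incentive constraints force $\Pr(a_j=1)$ to be equal at the two profiles. So this probability has one value $Y_j$ at all three. At these profiles, both types of a bit agent outside $q_j$ have expected utility $Y_j$. Hence $Y_j$ depends only on $q_j$.

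Let $y_j$ be $\Pr(a_j=1)$ when all switches are on. When only $(j,\sigma)$ is off, it must not gain by reporting on, so $\sigma Y_j\ge\sigma y_j$. Using both signs gives $y_j=Y_j(q_j)$.

Take any triple, let the bit agents report its satisfying extension, and turn all switches on. The label must be a false clause, and hence it is $\neg b_a$ with $a$ legal. So every triple has a distribution over legal vectors with marginals $Y_j(q_j)$.

Triples with equal entries show that $Y_1=Y_2=Y_3=:Y$, that $Y(0)=0$, and that $Y(2^n-1)=1$. By induction on $q$, the NAND condition gives $Y(q)=\mathrm{val}(q)$. Thus $\mathrm{val}(2^n-1)=1$. ∎

## 5 The largest gain in economic efficiency from randomization

Conitzer and Sandholm [3] gave an example in which randomization raises welfare from $5$ to $5\frac12$. We can determine the largest possible gain.

**Proposition 3** *For every $N\ge2$ and either solution concept, the supremum of the ratio of optimal randomized welfare to optimal deterministic welfare is $N$.*

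**Proof:** Proposition 1 gives the upper bound.

For BN, use the setting of Theorem 2 for an instance without a partition. Deterministic welfare is at most $1+\varepsilon$. Now modify the mechanism in that proof so that, at two middle reports, it chooses between $x_{ik}$ and $x_{ki}$ by a fair coin. The same verification shows that it is truthful with welfare at least $N-\varepsilon$.

For DS, let $K\geq N$ and $R=K^2$. The outcomes are $z$ and the triples $(i,r,b)\in[N]\times[R]\times[K]$. With probability $1/K$, agent $i$ has a uniformly random *rare* type $r\in[R]$, which values each $(i,r,b)$ at $K$. Otherwise it has a uniformly random *common* type $g:[R]\to[K]$, which values each $(i,r,g(r))$ at $1/K$. All other utilities are zero.

Consider a deterministic DS mechanism. Given the others' reports, let $m_i$ be the number of values $r$ for which $i$ can obtain some $(i,r,b)$. The rare types of $i$ contribute $E[m_i/R]$ to welfare. By concavity, a common type receives an outcome with first coordinate $i$ with probability at least

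$$1-(1-1/K)^{m_i}\ge\beta\, m_i/R,\qquad\text{where }\beta=1-(1-1/K)^R.$$

These events are disjoint for different agents, so $(1-1/K)\beta\sum_iE[m_i/R]\le1$. Welfare is therefore at most $1+o(1)$ as $K\to\infty$.

Now randomize. Select each agent with probability $1/K$. With the remaining probability, select the first agent reporting a rare type, or choose $z$ if there is none. A selected common type gets a favorite outcome. A selected rare type $r$ gets $(i,r,b)$ with $b$ uniform.

A common type is satisfied with probability $1/K$ when truthful, and with probability at most $1/K$ after any lie. A truthful rare type is satisfied whenever it is selected, and no lie raises its chance of selection. So the mechanism is DS truthful. Its welfare is at least $N(1-N/K)(1-1/K)^{N-1}$, which tends to $N$. ∎

## 6 Related research

The closest work is that of Conitzer and Sandholm. Besides the results of [3], they proved NP-completeness without payments even when only one agent has private information [4]; see also [2]. These results concern exact optimization. We know of no earlier tight approximation threshold for welfare in this model, and of no earlier completeness result for an unbounded number of agents.

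Other hardness results concern different objectives or models. Zhang, Cheng and Conitzer [16] prove NP-hardness with three outcomes when misreports are restricted. They also exhibit an unbounded gain from randomization for a principal's cost. Loiseau, Mauras and Xu [10] prove inapproximability for deterministic auctions with interdependent values and a worst-case objective. For mechanisms with payments, #P-hardness is known with many items [5] or many agents [8].

Several of our tools have precedents. Changing reports one at a time, as in Lemma 1, is the classical monotonicity argument of social choice theory [11]. Encoding exponential computations with players who see different inputs goes back to Peterson and Reif [12] and underlies two-prover proof systems [1]. Using type probabilities as item sizes, as in Theorem 2, comes from the KNAPSACK reduction of [3]. The contrast between Theorems 3 and 4 parallels that between ordinary multi-prover proofs, which capture NEXP [1], and no-signaling ones, which capture EXP [9]. Our proofs use neither of those two theorems, nor the PCP theorem.

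## 7 Conclusions and future research

For deterministic welfare maximization without payments, the best polynomial-time approximation ratio is exactly $1/N$ under both solution concepts, unless P = NP. With an unbounded number of agents, dominant-strategy design is NEXP-complete for deterministic mechanisms and EXP-complete for randomized ones.

Three questions remain open here. Our gap reductions use rare types with high stakes, so the threshold may differ when every type's utilities are normalized to the same range. Theorem 2, unlike Theorem 1, uses exponentially small numbers, and we do not know whether its full gap survives with polynomially bounded data. Finally, Theorem 4 concerns exact optimization, and leaves open how well randomized dominant-strategy mechanisms for many agents can be approximated.

## References

[1] L. Babai, L. Fortnow and C. Lund. Non-deterministic exponential time has two-prover interactive protocols. *Computational Complexity* 1, 1991.

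[2] V. Conitzer. Open problem: Computing the optimal deterministic budget-balanced mechanism. arXiv:2610.08795, 2026 (written in 2015).

[3] V. Conitzer and T. Sandholm. Complexity of mechanism design. *UAI*, 2002. arXiv:1408.1486.

[4] V. Conitzer and T. Sandholm. Automated mechanism design: Complexity results stemming from the single-agent setting. *ICEC*, 2003.

[5] C. Daskalakis, A. Deckelbaum and C. Tzamos. The complexity of optimal mechanism design. *SODA*, 2014.

[6] M. Garey and D. Johnson. *Computers and Intractability*. Freeman, 1979.

[7] A. Gibbard. Manipulation of voting schemes: A general result. *Econometrica* 41, 1973.

[8] P. Gopalan, N. Nisan and T. Roughgarden. Public projects, Boolean functions and the borders of Border's theorem. *EC*, 2015.

[9] Y. T. Kalai, R. Raz and R. Rothblum. How to delegate computations: The power of no-signaling proofs. *STOC*, 2014.

[10] P. Loiseau, S. Mauras and M. Xu. Complexity of auctions with interdependence. arXiv:2603.18668, 2026.

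[11] E. Muller and M. Satterthwaite. The equivalence of strong positive association and strategy-proofness. *Journal of Economic Theory* 14, 1977.

[12] G. Peterson and J. Reif. Multiple-person alternation. *FOCS*, 1979.

[13] C. Papadimitriou. *Computational Complexity*. Addison-Wesley, 1994.

[14] C. Papadimitriou and M. Yannakakis. A note on succinct representations of graphs. *Information and Control* 71, 1986.

[15] M. Satterthwaite. Strategy-proofness and Arrow's conditions. *Journal of Economic Theory* 10, 1975.

[16] H. Zhang, Y. Cheng and V. Conitzer. Automated mechanism design for classification with partial verification. *AAAI*, 2021. arXiv:2104.05182.
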